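\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Cliff}{\operatorname{Cliff}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Recovering a Canonical Curve from its Weierstrass Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two complex canonical curves of genus $g\geq 4$ in $\BP^{g-1}$ with the same set of Weierstrass points coincide. This solves Pflaum's problem on constellations of Weierstrass points in every genus other than $3$. The proof shows that a curve with few Weierstrass points carries a linear series of small Clifford index, and that such a series limits the number of points the curve can share with a second canonical curve. Along the way, we show that every non-hyperelliptic curve of genus $g$ has more than $\frac{18}{5}g-3$ distinct Weierstrass points.
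\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the following question about the inflection points of the canonical series:
\begin{equation*}
\text{\emph{Is a curve determined by the position of its Weierstrass points in canonical space?}}
\end{equation*}
The points are given as a bare subset of $\BP^{g-1}$, without their weights or tangent lines. We show that the answer is yes in every genus $g\geq4$. Throughout, a \emph{curve} is a smooth connected projective curve over $\mathbb C$, and a \emph{canonical curve} is a canonically embedded non-hyperelliptic curve.

\subsection{Motivations}

Our question belongs to two lines of research. The first is the reconstruction of a curve from a finite configuration attached to it. Let $W(C)$ be the set of Weierstrass points of a curve $C$. Its canonical image, taken up to projective equivalence, is the \emph{constellation} of $C$. U.~Pflaum~\cite{Pf} studied whether the constellation, or one of its pluricanonical analogues, determines $C$. For the canonical series, he gave a positive answer for hyperelliptic curves and for double covers of large genus of curves of genus $1$ or $2$. F.~Torres~\cite{To1} extended this to double covers of any curve, provided that the genus of the cover is large enough in terms of that of the base. In the non-hyperelliptic cases, both authors show that there are more Weierstrass points than two distinct canonical curves can have in common. For $g\geq10$, this amounts to finding more than $4g-4$ of them.

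The second is the problem of bounding $\#W(C)$ from below. A.~Hurwitz~\cite{Hu} proved that $\#W(C)\geq2g+2$, with equality only for hyperelliptic curves. T.~Kato~\cite{Ka} found the largest weight of a Weierstrass point on a non-hyperelliptic curve, which improves Hurwitz's bound by an additive constant. Torres~\cite{To2} showed that for $g\geq11$ the weight is at most $g(g-1)/3$ unless fewer than $g/6$ of the gaps are even; this gives $3g+3$ points on a curve having no point of the latter kind. These estimates fall well short of $4g-4$. We close the difference from both sides: we raise the lower bound on $\#W(C)$, and we lower the bound on the number of common points for any curve on which $\#W(C)$ is small.

\subsection{Overview of Main Results}

Our main result is proved in \S~\ref{sec-final}:

\begin{theorem*}
Let $C,C'\subset\BP^{g-1}$ be canonical curves of genus $g\geq4$. If $W(C)=W(C')$, then $C=C'$. Consequently, every curve of genus $g\geq 4$ is determined up to isomorphism by its constellation.
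\end{theorem*}

In particular, a projective transformation preserving $W(C)$ is an automorphism of $C$. The case $g=2$ is classical. We do not settle the case $g=3$; see \S~\ref{sec-open}. In \S~\ref{sec-final} we also obtain the following bound:

\begin{theorem*}
Every non-hyperelliptic curve of genus $g$ has more than $\frac{18}{5}g-3$ Weierstrass points.
\end{theorem*}

We know of no earlier bound for all non-hyperelliptic curves with leading coefficient greater than $3$.

Here is the idea for $g\geq11$. We single out a class of \emph{exceptional} curves, consisting essentially of double and triple covers of curves of small genus, and we show that these have more than $4g-4$ Weierstrass points. For the other curves, we prove two statements involving the same integer $r\geq1$:
\begin{enumerate}
\item If $\#W(C)\leq4g-4r$, then $r$ is small, and $C$ has a $g^r_n$ with $n-2r<\lfloor(g-1)/3\rfloor$.
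\item In that case, $C$ meets any other unexceptional canonical curve in at most $4g-4r-4$ points.
\end{enumerate}
The main theorem follows by taking $r$ as large as possible in (a).

The paper proceeds as follows. In \S~\ref{sec-back}, we relate weights to special linear series and define exceptional curves. In \S~\ref{sec-count}, we count Weierstrass points and prove (a), and in \S~\ref{sec-int} we prove (b). In \S~\ref{sec-proofs}, we treat the genera $4\leq g\leq10$ and deduce the two theorems. Some remaining questions are collected in \S~\ref{sec-open}.

\section{Background Material}\label{sec-back}

In this section, we fix notation and prove three preparatory results. We use the theorems of Clifford, Castelnuovo, and Enriques--Babbage--Petri as stated in~\cite[Chapter~III]{ACGH}. Line bundles are written additively, and $K$ is the canonical bundle. For any line bundle $M$ on a curve of genus $g$, we put
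\[
\Cliff(M)=\deg M-2h^0(M)+2=g+1-h^0(M)-h^1(M).
\]

\subsection{Weights and the Gonality Sequence}

The \emph{weight} $w(P)$ of a point $P\in C$ is the sum of its $g$ gaps minus $g(g+1)/2$. The weights of all points of $C$ add up to $g^3-g$. Let $s_1<\dots<s_q$ be the nongaps at $P$ in $[1,g]$. There are then exactly $q$ gaps $\ell_1>\dots>\ell_q$ exceeding $g$, and
\begin{equation}\label{eq-weight}
w(P)=\sum_{i=1}^q(\ell_i-s_i).
\end{equation}

Let $d_i=d_i(C)$ be the least degree of a line bundle with at least $i+1$ independent sections. Then $0=d_0<d_1<\cdots$, and a bundle attaining $d_i$ is base-point-free with $h^0=i+1$. Since $h^0(s_iP)=i+1$ and $h^0(K-(\ell_i-1)P)=i$, we have
\begin{equation}\label{eq-gon}
s_i\geq d_i\qquad\text{and}\qquad \ell_i\leq2g-1-d_{i-1}.
\end{equation}
Given an integer $c$ with $0\leq c\leq g$, put
\[
D_i=\max\{0,\,2i+c-d_i\}\ \text{ if } d_i\leq g,\qquad D_i=0\ \text{ if } d_i>g.
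\]

\begin{lemma}\label{lem-weight}
For every $P\in C$, we have
\[
w(P)\leq\binom{g-c}{2}+c+2\sum_{i\geq1}D_i.
\]
If equality holds, then $q=\lfloor(g-c)/2\rfloor$ and $s_i=2i+c-D_i$ for $1\leq i\leq q$.
\end{lemma}

\begin{proof}
For $i\leq q$ we have $d_i\leq g$, so~\eqref{eq-gon} gives $s_i\geq2i+c-D_i$ and
\[
\ell_i-s_i\leq2(g-c)+1-4i+D_i+D_{i-1}.
\]
Now sum over $i$, using $D_0=c$ and the identity
\[
\sum_{i=1}^q\big(2(g-c)+1-4i\big)=\binom{g-c}{2}-\frac{(g-c-2q)(g-c-2q-1)}{2}.\qedhere
\]
\end{proof}

\subsection{Linear Series of Small Degree}

Whenever $g\geq11$, we take
\[
c=\lfloor(g-1)/3\rfloor\geq3,\qquad g=3c+\varepsilon,\quad\varepsilon\in\{1,2,3\}.
\]
We put $\eta=1$ if $\varepsilon\leq2$ and $\eta=0$ if $\varepsilon=3$. The next lemma carries one step further a familiar refinement of Clifford's theorem by way of Castelnuovo's bound (compare~\cite[\S~5]{Be}).

\begin{lemma}\label{lem-cast}
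Let $g\geq11$ and $\rho\geq1$. Suppose that $d=d_\rho$ satisfies $d\leq g$, $d<4\rho$, and $d-2\rho<c$. Then one of the following holds:
\begin{enumerate}
\item $C$ is a double cover of a curve of genus $\gamma$ with $2\gamma<c$;
\item $C$ is a triple cover of a curve of genus $\gamma$ with $d\geq3\rho+3\gamma$ and $6\gamma\leq c-2$;
\item $d-2\rho=c-1$ and $\rho=\lceil c/2\rceil$, and either $\eta=1$ or $C$ is a smooth plane septic.
\end{enumerate}
\end{lemma}

\begin{proof}
A bundle attaining $d_\rho$ maps $C$ to $\BP^\rho$, say with degree $e$ onto an image of geometric genus $\gamma$. Since $d/e\geq\rho$, we have $e\leq3$.

If $e\geq2$, then $d/e<2\rho$. By Clifford's theorem, the hyperplane bundle on the normalization of the image is nonspecial, so $\gamma\leq d/e-\rho$. For $e=2$, this gives (a). For $e=3$, it gives $3\gamma\leq\rho-1$ and $\rho+3\gamma\leq c-1$, whence (b).

Let $e=1$, so that $\rho\geq2$. If $\rho=2$, then $d\leq7$ and $g\geq11$ force $d=7$ and $g\leq15$. Thus $c=4$, and (c) holds, the image being smooth if $g=15$. If $\rho\geq3$, Castelnuovo's bound reads
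\[
g\leq j(d-1)-\binom{j+1}{2}(\rho-1),\qquad j=\left\lfloor\frac{d-1}{\rho-1}\right\rfloor.
\]
For $j\leq2$, the right-hand side is less than $d$. For $j=3$, it equals $3(d-2\rho)+3\leq3c$. Both cases are impossible. The value $j\geq5$ occurs only for $(\rho,d)=(3,11)$, where the expressions for $j=4$ and $j=5$ agree. Hence
\[
3c+1\leq g\leq3(d-2\rho)+3+(d-4\rho+3).
\]
The last bracket is at most $2$. It follows that $d-2\rho=c-1$, that $\varepsilon\leq2$, and that $d\in\{4\rho-2,4\rho-1\}$. This is (c).
\end{proof}

\begin{defn}
A non-hyperelliptic curve of genus $g\geq11$ is \emph{exceptional} if it is a double cover of a curve of genus $\gamma$ with $2\gamma<c$, a triple cover of a curve of genus $\gamma$ with $6\gamma\leq c-2$, or a smooth plane septic. Otherwise, it is \emph{unexceptional}.
\end{defn}

\begin{corollary}\label{cor-cliff}
An unexceptional curve has the following properties:
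\begin{enumerate}
\item If $2i<c$, then $d_i\geq4i$, and so $D_i\leq c-2i$.
\item We have $D_{\lceil c/2\rceil}\leq\eta$, and $D_i=0$ for $i>\lceil c/2\rceil$.
\item If $h^0(M),h^1(M)\geq2$, then $\Cliff(M)\geq2$. If $h^0(M),h^1(M)>\lceil c/2\rceil+1$, then $\Cliff(M)\geq c$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (a) and (b) follow directly from Lemma~\ref{lem-cast}. In (c), we may replace $M$ by $K-M$ and assume that $\deg M\leq g-1$. With $\rho=h^0(M)-1$, we then have $\Cliff(M)\geq d_\rho-2\rho\geq c-D_\rho$, and we apply (a) and (b).
\end{proof}

\subsection{Quadrics Through a Canonical Curve}

The following standard bound underlies the approach of Pflaum and Torres.

\begin{lemma}\label{lem-petri}
Let $C,C'\subset\BP^{g-1}$ be distinct canonical curves of genus $g\geq4$. Then $\#(C\cap C')$ is at most $\max\{4g-4,3g+6\}$ if $C$ is trigonal, at most $25$ if $C$ is a plane quintic, and at most $4g-4$ otherwise.
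\end{lemma}

\begin{proof}
If some quadric contains $C$ but not $C'$, then $\#(C\cap C')\leq4g-4$. Suppose there is no such quadric. By the Enriques--Babbage--Petri theorem, $C$ is trigonal or a plane quintic, and $C'$ lies on the surface of minimal degree containing $C$. Two quintics on the Veronese surface meet in at most $25$ points. For $g=4$, a cubic containing $C$ but not $C'$ gives the bound $18$. For trigonal $C$ with $g\geq5$, the surface is a smooth scroll with ruling $F$, and $C\in|3H-(g-4)F|$. Since $C'$ is not hyperelliptic, $F\cdot C'\geq3$. Hence $C\cdot C'\leq6g-6-3(g-4)=3g+6$.
\end{proof}

\section{Counting Weierstrass Points}\label{sec-count}

In this section, we bound $\#W(C)$ from below. On a cover of small degree, the totally ramified points can have large weight, so we estimate the other points separately.

\subsection{Double Covers}

The next result is a version, with a linear condition on $g$, of counts due to Pflaum~\cite{Pf} and Torres~\cite{To1}. Weights at ramification points were studied in~\cite{Ka,Ga,To2}; we prove the simple estimate that we need.

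\begin{proposition}\label{prop-double}
If $C$ is a double cover of a curve of genus $\gamma\geq1$ and $g>6\gamma$, then $\#W(C)>4g-4$.
\end{proposition}

\begin{proof}
Let $\sigma$ be the covering involution, which has $R=2g+2-4\gamma$ fixed points.

Suppose $\sigma P=P$. The even nongaps at $P$ are twice the nongaps at the image of $P$, and the gaps at that image have sum at most $\gamma^2$. So $[1,2g]$ contains $g-\gamma$ even nongaps, with sum at least $g(g+1)-2\gamma^2$, and it contains $\gamma$ odd ones. If $f$ has polar divisor $sP$ with $s$ odd, then $f-\sigma^*f$ has the same polar divisor and vanishes at the other fixed points. Thus $s\geq R-1$, and the $\gamma$ odd nongaps have sum at least $2g\gamma-3\gamma^2$. The weight equals $(3g^2+g)/2$ minus the sum of the nongaps in $[1,2g]$, so
\[
w(P)\leq w_1:=\tfrac12g(g-1)-2g\gamma+5\gamma^2.
\]

Suppose $\sigma P\neq P$. If $f$ has polar divisor $sP$ with $s>0$, then $f-\sigma^*f$ has degree $2s$ and vanishes at all fixed points. Hence $s_i\geq g-2\gamma+i$. An anti-invariant differential vanishing to order $g$ at $P$ has $2g$ zeros and is therefore zero. So the trace is injective on $H^0(K-gP)$, which has dimension $q$, and $q\leq\gamma$. Since $\ell_i\leq2g-i$, formula~\eqref{eq-weight} gives
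\[
w(P)\leq w_2:=\gamma(g+\gamma-1).
\]

As $g>6\gamma$, we have $w_1\geq w_2$. Any $4g-4$ points thus have total weight at most
\[
Rw_1+(4g-4-R)w_2=g^3-g-\gamma\big(4g(g-6\gamma)+16\gamma^2+10g-6\big)<g^3-g.\qedhere
\]
\end{proof}

\subsection{Triple Covers}

\begin{lemma}\label{lem-triple}
Let $C\to B$ be a triple cover of a curve of genus $\gamma$, and let $P\in C$ be a point that is not totally ramified. Put $j=3\gamma$.
\begin{enumerate}
\item If $\gamma=0$, then $w(P)\leq(g+1)^2/8$.
\item If $6j\leq g-7$ and $d_i\geq4i$ for all $i<j$, then $w(P)\leq2g^2/9$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat both parts together. Let $m\leq g+1$ be the least positive nongap at $P$, and let $f$ have polar divisor $mP$. Then $f\notin\mathbb C(B)$, so $1,f,f^2$ is a basis of $\mathbb C(C)$ over $\mathbb C(B)$. Because the trace form is nondegenerate, the map
\[
H^0(K-2mP)\longrightarrow H^0(K_B)^{\oplus3},\qquad
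\omega\longmapsto\big(\operatorname{Tr}\omega,\operatorname{Tr}f\omega,\operatorname{Tr}f^2\omega\big),
\]
is injective. Hence at most $j$ gaps exceed $2m$. It follows that $g\leq2m-2+j$ and that $\ell_i\leq2m+j-i$ for $i>j$. For $i\leq j$, we have $\ell_i\leq2g+3-4i$ by~\eqref{eq-gon}. Also, $s_i\geq m+i-1$.

Put $p=\max\{q-j,0\}$. The numbers $2g+4-m-5i$ are positive for $1\leq i\leq j$, so~\eqref{eq-weight} gives
\begin{align*}
w(P)&\leq\sum_{i=1}^j(2g+4-m-5i)+\sum_{i=j+1}^{j+p}(m+j+1-2i)\\
&=2gj-\tfrac12(5j^2-3j)-p(j+p)+m(p-j).
\end{align*}
If $p\geq j$, we use $m\leq g+1-j-p$ and maximize over $p$ to obtain
\begin{equation}\label{eq-t1}
w(P)\leq gj-\tfrac12(3j^2-j)+\tfrac18(g+1-j)^2.
\end{equation}
This proves (a). If $p<j$, we use $m\geq(g+2-j)/2$ instead and obtain
\begin{equation}\label{eq-t2}
w(P)\leq\tfrac12(3g+1)j-2j^2+\tfrac1{16}(g+2-3j)^2.
\end{equation}
The right-hand sides of~\eqref{eq-t1} and~\eqref{eq-t2} increase with $j$ on $[0,(g-7)/6]$. Their values at the right endpoint are
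\[
\frac{61g^2-14g-587}{288}\qquad\text{and}\qquad\frac{121g^2-314g-815}{576},
\]
and both are less than $2g^2/9$.
\end{proof}

\begin{proposition}\label{prop-exc}
If $C$ is exceptional, then $\#W(C)>4g-4$.
\end{proposition}

\begin{proof}
Double covers with $2\gamma<c$ are covered by Proposition~\ref{prop-double}, so we assume that $C$ is not one of these.

If $C$ is a smooth plane septic, then $g=15$, and Noether's theorem on plane curves (see~\cite{Ha}) gives $(d_1,\dots,d_6)=(6,7,12,13,14,18)$. By~\eqref{eq-weight} and~\eqref{eq-gon}, every weight is at most $23+16+10+4+2=55$. This is less than $(g^3-g)/(4g-4)=60$.

Otherwise, write $C$ as a triple cover with $\gamma$ minimal, so that $18\gamma\leq3c-6\leq g-7$. Lemma~\ref{lem-cast} shows that $d_i\geq4i$ for $i\leq3\gamma$, so Lemma~\ref{lem-triple}(b) applies. It also shows that $D_i\leq\max\{0,c-i\}$ for all $i$. By Lemma~\ref{lem-weight}, every weight is at most
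\[
\binom{g-c}{2}+c^2\leq\frac{g(g-1)}3+1.
\]
This last quantity exceeds $2g^2/9$, and at most $g+2$ points are totally ramified. Any $4g-4$ points thus have total weight at most
\[
(g+2)\left(\frac{g(g-1)}3+1\right)+(3g-6)\frac{2g^2}9=g^3-g^2+\frac g3+2<g^3-g.\qedhere
\]
\end{proof}

\subsection{Unexceptional Curves}

\begin{proposition}\label{prop-518}
On an unexceptional curve, every weight is at most $\frac5{18}g^2+2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-weight} and Corollary~\ref{cor-cliff}, every weight is at most $\binom{g-c}2+\frac12(c^2+1)+2\eta$. For $\varepsilon=1,2,3$, this differs from $\frac5{18}g^2$ by $\frac{20}9-\frac{2c}3$, by $\frac{43}{18}-\frac c3$, and by $1$, respectively. Each difference is less than $2$.
\end{proof}

The weights are smaller still when $C$ lacks a $g^r_n$ of small Clifford index. The following is statement (a) of the introduction, in contrapositive form.

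\begin{proposition}\label{prop-series}
Let $C$ be unexceptional, and let $1\leq r\leq\lceil c/2\rceil$. Suppose that $r=\lceil c/2\rceil$ or that $d_r\geq2r+c$. Then $\#W(C)>4g-4r$.
\end{proposition}

\begin{proof}
Put $T=\frac14(g^2+gr+r^2-1)$. Since $(4g-4r)T=g^3-g-(r^3-r)$, it suffices to show that every weight is less than $T$.

If $d_r\geq2r+c$, then $D_{r+t}\leq t$ for all $t\geq0$, because the $d_i$ increase strictly. Under either hypothesis, Corollary~\ref{cor-cliff} therefore gives
\begin{equation}\label{eq-sumD}
\sum_{i\geq1}D_i\leq(r-1)(c-r)+\sum_{t\geq0}\max\big\{0,\min\{t,\,c-2r-2t\}\big\}+\eta.
\end{equation}
The sum over $t$ counts the partitions of $c-2r$ into three positive parts. It is thus the integer nearest to $(c-2r)^2/12$, and so it is at most $((c-2r)^2+3)/12$. By Lemma~\ref{lem-weight}, every weight is at most
\[
\Omega=\binom{g-c}2+c+2(r-1)(c-r)+\frac{(c-2r)^2+3}6+2\eta.
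\]
Expanding, we find that
\[
12(T-\Omega)=c^2-7cr+19r^2+
\begin{cases}
18c-21r-30&\text{if }\varepsilon=1,\\
12c-18r-33&\text{if }\varepsilon=2,\\
6c-15r-18&\text{if }\varepsilon=3.
\end{cases}
\]

Let $c\geq5$. Since $2r\leq c+1$, the third expression is the smallest. It equals
\[
\big(c-\tfrac72r+3\big)^2+\tfrac{27}4r^2+6r-27,
\]
which is positive for $r\geq2$ and equals $c^2-c-14>0$ for $r=1$.

Let $c\in\{3,4\}$, so that $r\leq2$ and the sum over $t$ in~\eqref{eq-sumD} vanishes. Lemma~\ref{lem-weight} then gives the following bounds:
\[
\begin{array}{l|ccccc}
g&11&12&13&14&15\\\hline
\text{weight bound for }r=2&35&41&46&55&63\\
T\text{ for }r=2&36.5&42.75&49.5&56.75&64.5\\\hline
\text{weight bound for }r=1&33&39&42&51&59\\
T\text{ for }r=1&33&39&45.5&52.5&60
\end{array}
\]
It remains to exclude equality when $r=1$ and $g\in\{11,12\}$. By Lemma~\ref{lem-weight}, equality would force $q=4$, $s_1=5$, $s_3=9$, and $s_4=11$. This is impossible, because $10=2s_1$ is a nongap.
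\end{proof}

\section{Intersections of Canonical Curves}\label{sec-int}

In this section, we prove statement (b) of the introduction.

\subsection{The Statement}

\begin{theorem}\label{thm-int}
Let $C,C'\subset\BP^{g-1}$ be distinct unexceptional canonical curves. Let $r\geq1$ satisfy $2r<c$ and $d_r(C)<2r+c$. Then
\[
\#(C\cap C')\leq4g-4r-4.
\]
\end{theorem}

Let $A$ be a line bundle on $C$ attaining $d_r(C)$, and let $L$ be the moving part of $K-A$. Then $h^0(A)=r+1$, and
\begin{equation}\label{eq-L}
\Cliff(L)\leq\Cliff(A)\leq c-1,\qquad h^0(L)=g-r-\Cliff(A)\geq\frac{3c+5}2.
\end{equation}
The proof has three steps:
\begin{enumerate}
\item Show that $L$ is birationally very ample and cannot be split into two line bundles with many sections;
\item Show that if $C$ and $C'$ have too many common points, then the relations between $H^0(L)$ and $H^0(K)$ also hold on $C'$;
\item Attach a rank-$2$ bundle on $C$ to a general point of $C'$, and use it to show that this point lies on $C$.
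\end{enumerate}
In step (c), the passage from a linear functional to an extension with many sections follows Green and Lazarsfeld~\cite{GL}, and the dimension count producing a line subbundle is the one used by Paranjape and Ramanan~\cite{PR}.

\subsection{Step (a): The Residual Series}

\begin{lemma}\label{lem-bir}
The map $\varphi_L$ defined by $|L|$ is birational onto its image.
\end{lemma}

\begin{proof}
Put $N=h^0(L)-1$. By~\eqref{eq-L}, $\deg L\leq2N+c-1<3N$, so $\varphi_L$ has degree at most $2$. If the degree is $2$, then the image has degree less than $2N$. By Clifford's theorem, its geometric genus $\gamma$ satisfies $2\gamma\leq\deg L-2N<c$. This is impossible, as $C$ is unexceptional.
\end{proof}

\begin{lemma}\label{lem-split}
There is no decomposition $L=N_1+N_2$ with $h^0(N_1),h^0(N_2)\geq2$ and $h^0(N_1)+h^0(N_2)\geq h^0(L)$.
\end{lemma}

\begin{proof}
Suppose there is one, with $b:=h^0(N_2)\leq h^0(N_1)$. Let $N$ be the moving part of $N_2$, and put $M_j=L-jN$. Since $K-L$ is effective, we have
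\[
h^1(N)\geq h^0(M_1)\geq h^0(N_1)\geq b\qquad\text{and}\qquad h^1(M_1)\geq h^0(N)=b.
\]
By Corollary~\ref{cor-cliff}(c), both $N$ and $M_1$ have Clifford index at least $2$. In particular, $\deg N\geq2b$.

By the base-point-free pencil trick, the differences $h^0(M_j)-h^0(M_{j+1})$ do not increase with $j$. The first of them is at most $b$, so all of them are. Therefore
\begin{equation}\label{eq-drop}
\Cliff(M_{j+1})\leq\Cliff(M_j)-(\deg N-2b)\leq\Cliff(M_j)\qquad\text{for } j\geq0.
\end{equation}
So every $M_j$ has Clifford index at most $c-1$; equivalently, $h^0(M_j)+h^1(M_j)\geq g+2-c$. Put $\theta=\lceil c/2\rceil+1$. By Corollary~\ref{cor-cliff}(c), for each $j\geq0$ we have
\[
h^0(M_j)\leq\theta\qquad\text{or}\qquad h^0(M_j)\geq g+2-c-\theta.
\]
Now $h^0(M_0)>\theta$ by~\eqref{eq-L}, while $h^0(M_j)=0$ for large $j$. Some difference must jump across the excluded range, so
\[
b\geq g+2-c-2\theta>\theta.
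\]
The last inequality says that $g\geq c+3\lceil c/2\rceil+2$, which holds for all $g\geq11$.

Applying Corollary~\ref{cor-cliff}(c) again gives $\Cliff(N)\geq c$, that is, $\deg N-2b\geq c-2$. By~\eqref{eq-drop}, $\Cliff(M_1)\leq1$, a contradiction.
\end{proof}

\subsection{Step (b): Transferring Relations}

Suppose that Theorem~\ref{thm-int} fails, and choose a set $\Sigma\subset C\cap C'$ of exactly $4g-4r-3$ points. By Corollary~\ref{cor-cliff}(a) applied to $C'$,
\begin{equation}\label{eq-small}
h^0(C',M)\leq r\quad\text{for every line bundle $M$ on $C'$ with $\deg M\leq4r-1$.}
\end{equation}

Let $V$ be the space of linear forms on $\BP^{g-1}$. Restriction identifies $V$ with both $H^0(C,K_C)$ and $H^0(C',K_{C'})$. Put $U=H^0(C,L)$. Multiplication on $C$, together with a section defining the fixed part of $|K-A|$, gives a bilinear map
\[
\mu\colon U\times H^0(A)\longrightarrow V
\]
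such that $\mu(u,a)\neq0$ whenever $u$ and $a$ are nonzero. Fix a nonzero $u_0\in U$.

\begin{lemma}\label{lem-rankone}
For $u\in U$, the rational function $\tilde u=\mu(u,a)/\mu(u_0,a)$ on $C'$ is independent of the nonzero section $a\in H^0(A)$. The map $u\mapsto\tilde u$ is linear and injective.
\end{lemma}

\begin{proof}
Take linearly independent $a_1,a_2\in H^0(A)$, and consider the map
\[
U\otimes\OO_{C'}\longrightarrow K_{C'}^{\oplus2},\qquad u\longmapsto\big(\mu(u,a_1),\mu(u,a_2)\big).
\]
We must show that its image $\mathcal E$ has rank $1$, so suppose that it has rank $2$. The defining matrix of linear forms has rank at most $1$ at every point of $C$, and in particular on $\Sigma$. Thus $\deg\mathcal E\leq4g-4-\#\Sigma=4r-1$. Since $\mathcal E$ is globally generated, a general section vanishes nowhere and yields an exact sequence
\[
0\to\OO_{C'}\to\mathcal E\to\det\mathcal E\to0.
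\]
By~\eqref{eq-small}, $h^0(\mathcal E)\leq r+1$. But $U$ injects into $H^0(\mathcal E)$, contradicting~\eqref{eq-L}. The last assertion of the lemma is clear.
\end{proof}

\begin{lemma}\label{lem-transfer}
Let $u_i\in U$ and $\omega_i\in V$ satisfy $\sum u_i\omega_i=0$ in $H^0(C,K+L)$. Then $\sum\tilde u_i\omega_i=0$ as a rational differential on $C'$.
\end{lemma}

\begin{proof}
For $a\in H^0(A)$, the quadratic form $Q_a=\sum\mu(u_i,a)\,\omega_i$ vanishes on $C$. Its restriction to $C'$ is therefore a section of $2K_{C'}-\Sigma$, a bundle of degree $4r-1$. By Lemma~\ref{lem-rankone},
\[
Q_a|_{C'}=\mu(u_0,a)\cdot\sum\tilde u_i\omega_i.
\]
If the last factor were nonzero, then $a\mapsto Q_a|_{C'}$ would be injective. Since $h^0(A)=r+1$, this would contradict~\eqref{eq-small}.
\end{proof}

\subsection{Step (c): The Extension Attached to a Point}

\begin{proof}[Proof of Theorem~\ref{thm-int}]
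We keep the assumption of step (b). Let $x\in C'$ be a general point, and choose a vector above $x$ at which to evaluate linear forms. By Lemma~\ref{lem-transfer}, there is a linear functional $\xi$ on $H^0(C,K+L)$ such that
\begin{equation}\label{eq-xi}
\xi(u\omega)=\tilde u(x)\,\omega(x)\qquad\text{for all $u\in U$ and $\omega\in V$.}
\end{equation}
By Serre duality, $\xi$ defines an extension
\[
0\to\OO_C\to\mathcal F\to L\to0
\]
whose connecting map $U\to H^1(\OO_C)=V^\vee$ sends $u$ to $\xi(u\,\cdot\,)$. This map has rank $1$ and kernel $U_x=\{u:\tilde u(x)=0\}$. Hence the extension does not split, and $h^0(\mathcal F)=h^0(L)=:h$.

The decomposable elements of $\bigwedge^2H^0(\mathcal F)$ form a cone of dimension $2h-3$, and $2h-3>h$ by~\eqref{eq-L}. So the determinant map $\bigwedge^2H^0(\mathcal F)\to H^0(L)$ kills a nonzero decomposable element. It follows that $\mathcal F$ has a line subbundle with two independent sections. This subbundle is not contained in $\OO_C$, so it maps isomorphically onto $L-E\subset L$ for some effective divisor $E$. The quotient of $\mathcal F$ by the subbundle is $\OO_C(E)$, and $E\neq0$ because the extension does not split. We have
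\[
h^0(L-E)+h^0(E)\geq h^0(L).
\]
Lemma~\ref{lem-split} now forces $h^0(E)=1$, so $h^0(L-E)\geq h^0(L)-1$. All sections of $L-E$ lift to $\mathcal F$, and therefore $H^0(L-E)=U_x$.

Thus $E$ lies in the scheme-theoretic fiber of $\varphi_L$ over the point corresponding to $U_x$. This point varies with $x$, since $u\mapsto\tilde u$ is injective. By Lemma~\ref{lem-bir}, only finitely many fibers of $\varphi_L$ have length greater than $1$. As $x$ is general, $E$ is a single point $P\in C$.

The extension splits after pullback to $L-P$, so $\xi$ vanishes on $H^0(K+L-P)$. Hence $\xi$ is a nonzero multiple of evaluation at $P$. Taking $u=u_0$ in~\eqref{eq-xi}, we see that every linear form vanishing at $P$ vanishes at $x$, so $x=P$. A general point of $C'$ therefore lies on $C$, which contradicts $C\neq C'$.
\end{proof}

\section{Proofs of the Main Results}\label{sec-proofs}

In this section, we handle the remaining small genera by a direct count and then assemble the pieces.

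\subsection{Curves of Genus at Most Ten}

\begin{proposition}\label{prop-low}
If $C$ is non-hyperelliptic and $4\leq g\leq10$, then $\#W(C)$ exceeds the bound in Lemma~\ref{lem-petri}.
\end{proposition}

\begin{proof}
\textbf{Genus $4$.} Suppose $\#W(C)\leq18$. The total weight is $60$. All weights are at most $3$, except at points with gaps $1,2,4,7$, which have weight $4$. At such a point $P$, we have $h^0(3P)=2$ and $6P\sim K$. So $C$ lies on a quadric cone, and $P$ is totally ramified for the unique $g^1_3$. There are at most six such points. Hence $W(C)$ consists of six points of weight $4$ and twelve of weight $3$.

Write $C$ as $y^3+e(x)y=f(x)$ with $e,f$ binary forms of degrees $4,6$, so that $1,x,x^2,y$ span the canonical series. The six totally ramified points force $e=0$, and $f$ is then squarefree. Place a point of weight $3$ over $x=0$. Its gaps are $1,2,3,7$, so $y-p(x)$ vanishes there to order $6$ for some quadratic form $p$ with $p(0)\neq0$. After a change of coordinates fixing $x=0$, we obtain
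\[
f=(1+bx^2)^3-x^6,\qquad b^3\neq1.
\]
Put $u=1/x$, $v=u^2$, and $Y=u^2y$, so that $Y^3=(v+b)^3-1$. Over $u=0$, the function $Y$ is even in $u$. The points there are thus unramified Weierstrass points, and they must have weight $3$. So $d^2Y/dv^2=-2(v+b)/Y^5$ vanishes at $v=0$, and $b=0$. But now $d^3y/dx^3=-40x^3(1+x^6)/y^8$, so the eighteen points over $x^6=-1$ are further Weierstrass points. This is a contradiction.

\textbf{Trigonal curves with $g\geq5$.} A semigroup containing $3$ has weight at most $g(g-1)/3$ (see~\cite{Ka}). Indeed, let it have $a$ and $b$ gaps in the classes $1$ and $2$ modulo $3$, and put $t=b-a$. Its weight is $(g^2-2g+3t^2+2t)/4$, and the relations $b\leq2a$ and $a\leq2b+1$ give $-(g+2)/3\leq t\leq g/3$. By Lemma~\ref{lem-triple}(a), any $3g+6$ points therefore have total weight at most
\[
(g+2)\left(\frac{g(g-1)}3+\frac{(g+1)^2}4\right)<g^3-g.
\]
This suffices, since $3g+6\geq4g-4$ for $g\leq10$.

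\textbf{Plane quintics.} The canonical series is cut out by conics. If the tangent line at $P$ has contact of order $t$, then the vanishing orders of conics at $P$ include $0,1,2,t,t+1,2t$ and are at most $10$. So $w(P)=9$ if $t=5$, and $w(P)\leq5$ otherwise. The Hessian shows that at most $15$ points have $t=5$. Any $25$ points thus have total weight at most $185<210$.

\textbf{The remaining curves.} These have Clifford index at least $2$, so $d_i\geq2i+2$ whenever $i\geq1$ and $d_i\leq g$. Bielliptic curves of genus $9$ and $10$ are covered by Proposition~\ref{prop-double}. For the others, we show that every weight is less than $g(g+1)/4=(g^3-g)/(4g-4)$.

Lemma~\ref{lem-weight} with $c=2$ gives $w(P)\leq\binom{g-2}2+2$, which suffices for $g\leq8$. For $g\in\{9,10\}$, every $g^2_6$ or $g^3_8$ is birational, because $C$ is not hyperelliptic, trigonal, or bielliptic.

If $g=9$, we must exclude $w(P)=23$. In that case, $(s_1,s_2)=(4,6)$ by Lemma~\ref{lem-weight}. Then $|6P|$ maps $C$ onto a plane sextic whose branch at $P$ has coordinates of orders $2$ and $6$. This branch has $\delta$-invariant at least $3$, forcing $g\leq7$.

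If $g=10$, we use Lemma~\ref{lem-weight} with $c=3$. By Castelnuovo's bound there is no $g^3_8$, and by residuation there is no $g^4_{10}$. So $D_i=0$ for $i\geq3$. If $D_2=1$,then $C$ is a smooth plane sextic, whence $d_1=5$ and $D_1=0$. Thus $\sum_{i\geq1}D_i\leq1$, and $w(P)\leq26<27.5$.
\end{proof}

\subsection{Conclusion}\label{sec-final}

\begin{theorem}\label{thm-main}
If $C,C'\subset\BP^{g-1}$ are canonical curves of genus $g\geq4$ with $W(C)=W(C')$, then $C=C'$. Every curve of genus $g\geq4$ is determined up to isomorphism by its constellation.
\end{theorem}

\begin{proof}
Suppose $C\neq C'$, and note that $W(C)\subset C\cap C'$. By Proposition~\ref{prop-low}, we have $g\geq11$. Then $\#W(C)\leq4g-4$ by Lemma~\ref{lem-petri}, so both curves are unexceptional by Proposition~\ref{prop-exc}. Choose $r\geq1$ with
\[
4g-4r-4<\#W(C)\leq4g-4r.
\]
Proposition~\ref{prop-series}, applied first with $\lceil c/2\rceil$ and then with $r$, shows that $2r<c$ and $d_r(C)<2r+c$. Theorem~\ref{thm-int} now gives $\#W(C)\leq4g-4r-4$, a contradiction.

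It remains to recall the hyperelliptic case. Hyperelliptic curves are the only curves with exactly $2g+2$ Weierstrass points. The constellation of such a curve lies on a unique rational normal curve, and it is the branch locus of the hyperelliptic map.
\end{proof}

\begin{theorem}\label{thm-count}
If $C$ is non-hyperelliptic of genus $g$, then $\#W(C)>\frac{18}5g-3$.
\end{theorem}

\begin{proof}
For $g=3$, this follows from Hurwitz's bound. If $4\leq g\leq10$ or $C$ is exceptional, we have shown that $\#W(C)>4g-4$. Otherwise $g\geq11$, and Proposition~\ref{prop-518} gives
\[
\#W(C)\geq\frac{18(g^3-g)}{5g^2+36}>\frac{18}5g-\frac{30}g.\qedhere
\]
\end{proof}

\section{Summary of Open Problems}\label{sec-open}

Our results leave the following questions unanswered.
\begin{itemize}
\item Does Theorem~\ref{thm-main} hold for $g=3$? That is, is a smooth plane quartic determined by its flexes? By B\'ezout's theorem, both curves in a counterexample would have at least eight hyperflexes.
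\item Does every non-hyperelliptic curve have more than $4g-4$ Weierstrass points? Does the least possible number grow faster than linearly in $g$?
\item Does Theorem~\ref{thm-main} extend to curves in positive characteristic with classical gap sequence? In small characteristic, the multiplicity of a point in the Weierstrass divisor can exceed the weight of its semigroup, so the counts in \S~\ref{sec-count} do not apply.
\end{itemize}

\end{document}
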